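# Recognizing Extended Horn Formulas is NP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is NP-complete to decide whether a CNF-formula is extended Horn in the sense of Chandru and Hooker, a problem that had been open since the class was introduced in 1991. Hardness holds for clauses of size at most four. Recognizing hidden extended Horn formulas, where variables may first be complemented, is NP-complete already for clauses of size at most three. In contrast, both problems can be solved in polynomial time for clauses of size at most two. Finally, we deduce that it is NP-hard to test the hypothesis of Chandrasekaran's rounding theorem for integer programs.

## 1 Introduction

Horn formulas are among the most widely used tractable fragments of propositional logic. Their satisfiability can be decided by unit resolution alone, and much work has gone into finding larger classes with similarly simple algorithms. Every such class comes with a second algorithmic problem, that of *recognizing* its members. For several classical examples this is easy: renamable Horn formulas [Lew78, Asp80] and q-Horn formulas [BHS94] can be recognized in linear time. In this paper we determine the complexity of recognition for another classical example, the extended Horn formulas of Chandru and Hooker [CH91].

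A formula is extended Horn if its variables can be placed on the arcs of a rooted tree so that every clause forms a certain pattern of paths (see Section 2). Horn formulas are obtained when the tree is a star. A formula is *hidden* extended Horn if it becomes extended Horn after complementing some variables. Chandru and Hooker derived these notions from a rounding theorem of Chandrasekaran [Cha84] and showed that unit resolution decides satisfiability for them. They also showed how to find the variables to complement in linear time when the tree is given.

This left the problem of finding the tree. Swaminathan and Wagner [SW95] solved it in polynomial time for the subclass of *simple* extended Horn formulas, and Benoist and Hébrard [BH03] later gave a linear time algorithm for this subclass. Schlipf, Annexstein, Franco and Swaminathan [SAFS95] bypassed the problem with a satisfiability algorithm, SLUR, that does not need the tree. Recognizing the formulas on which SLUR always succeeds is coNP-complete [ČKV12], but these form a strictly larger class. Hardness is also known for the renamings of a different generalization of Horn formulas [EKM95]. For extended Horn formulas themselves the question has been recorded as open repeatedly, see e.g. [SAFS95, Ima21].

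We prove in Section 3 that recognition is NP-complete, both for extended Horn and for hidden extended Horn formulas. The reductions produce clauses of size at most four and three, respectively, and every variable occurs a bounded number of times. In Section 4 we give a polynomial time algorithm for clauses of size two. This yields the exact threshold for hidden extended Horn formulas, while for extended Horn formulas clause size three remains undecided. In Section 5 we carry the hardness over to variants of the definition and to Chandrasekaran's theorem.

## 2 Preliminaries and notation

### 2.1 Formulas and forests

A *clause* is a set of literals on distinct variables, written as a disjunction. We denote by $C^+$ and $C^-$ the sets of variables that occur positively and negatively in a clause $C$. A *CNF-formula* is a set of clauses. It is a *$k$-CNF-formula* if all clauses have at most $k$ literals. *Renaming* a variable $v$ exchanges $v$ and $\neg v$ everywhere, and a *renaming* does this for some set of variables.

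A *forest* $T$ on a set $V$ of variables is given by a parent function $p\colon V\to V\cup\{\bot\}$ without cycles. A variable $v$ with $p(v)=\bot$ is a *root*. Two variables are *adjacent* if one is the parent of the other. Labeling the arc from $p(v)$ to $v$ by $v$ turns $T$ into an arborescence with root $\bot$ and variables on its arcs, which is the point of view of [CH91].

A *path* is a non-empty set $\{v_1,\dots,v_k\}$ of variables with $p(v_{i+1})=v_i$ for all $i<k$. Its *start* is $p(v_1)$, and it is *rooted* if its start is $\bot$. Note that no two variables of a path have the same parent. We write $[v_1\dots v_k]$ for the tree consisting of the rooted path $v_1,\dots,v_k$ in this order.

### 2.2 Extended Horn formulas

**Definition 1** ([CH91]). A clause $C$ is *extended Horn* for a forest $T$ if

- $C^+$ is empty or a path,
- $C^-$ can be partitioned into paths of which at most one is not rooted, and
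- if there is such a non-rooted path and $C^+\neq\emptyset$, then it has the same start as $C^+$.

A formula is *extended Horn* if there is a forest on its variables for which all its clauses are extended Horn. It is *hidden extended Horn* if one of its renamings is extended Horn.

Simple extended Horn formulas are defined by requiring all paths of $C^-$ to be rooted.

Contracting an arc of an arborescence turns paths into paths or empty sets. It keeps rooted paths rooted and equal starts equal. This gives the following closure property.

**Observation 2.** *Deleting clauses, or deleting all occurrences of some variables, preserves the property of being extended Horn. The same holds for hidden extended Horn formulas.*

Our hardness proofs use only a consequence of Definition 1 that is easier to handle.

**Definition 3.** Fix a forest $T$. A variable $v\in C^-$ is *loose* in $C$ if $p(v)\notin C^-\cup\{\bot\}$. The clause $C$ is *weakly extended Horn* for $T$ if

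- $C^+$ is empty or a path,
- at most one variable is loose in $C$, and
- if $v$ is loose and $C^+\neq\emptyset$, then $p(v)$ is the start of $C^+$.

The clause $C$ is *grounded* if $C^+=\emptyset$ and no variable is loose in $C$.

Weakly extended Horn formulas and their hidden version are defined as before. In an extended Horn clause only the first variable of the non-rooted path can be loose, so every such clause is weakly extended Horn. We call $C$ a *rooted negative path* if $C^+=\emptyset$ and $C^-$ is a rooted path.

### 2.3 Known results on recognition

Table 1 places our results among the earlier ones.

| class | complexity of recognition |
|---|---|
| renamable Horn | linear time [Asp80] |
| simple extended Horn | linear time [SW95, BH03] |
| hidden extended Horn, forest given | linear time [CH91] |
| extended Horn | NP-complete (this paper) |
| hidden extended Horn | NP-complete (this paper) |
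| SLUR | coNP-complete [ČKV12] |

*Table 1: Recognition of classes related to unit resolution.*

## 3 Hardness of finding a forest

In this section we reduce 3-SAT to the two recognition problems. Fix a formula $\varphi$ whose clauses each list three literals. We construct a formula in which a truth assignment for $\varphi$ is encoded by a choice of roots. Every false literal will force some clause of the construction to be grounded. A small gadget for each clause of $\varphi$ then prevents this from happening for all three of its literals.

### 3.1 Encoding assignments

We first need a way to ground a clause unconditionally. For a clause $S$ and two new variables $g,h$, let
$$Z(S):=\{S\vee g,\ \ S\vee\neg g,\ \ S\vee h,\ \ S\vee\neg h\}.$$
Renaming $g$ or $h$ only permutes these clauses. Hence every renaming of $Z(S)$ equals $Z(S')$, where $S'$ is the renamed clause $S$.

**Lemma 4.** *If all clauses of $Z(S)$ are weakly extended Horn for a forest $T$, then $S$ is grounded.*

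*Proof.* Suppose that $S^+\ne\emptyset$. The clause $S\vee\neg g$ shows that $S^+$ is a path. Let $q$ be its start. The clause $S\vee g$ shows that $S^+\cup\{g\}$ is a path as well, so $g=q$ or $p(g)\in S^+$. In the second case $g$ is loose in $S\vee\neg g$. This forces $p(g)=q$, although $q\notin S^+$. Thus $g=q$. The same argument gives $h=q$, a contradiction. So $S^+=\emptyset$.

Now suppose that $v$ is loose in $S$. Then $v$ is loose in $S\vee g$, and hence $p(v)=p(g)$. This common parent does not lie in $S^-\cup\{g,\bot\}$. Therefore both $v$ and $g$ are loose in $S\vee\neg g$, which is again a contradiction. ∎

For every variable $x$ of $\varphi$ we introduce four variables $u_x,u_{\neg x},u'_x,u'_{\neg x}$. The formula $F_x$ consists of

1. the clauses $u_x\vee u_{\neg x}$ and $u'_x\vee u'_{\neg x}$,
2. the clauses of $Z(\neg u_x\vee\neg u_{\neg x})$ and $Z(\neg u'_x\vee\neg u'_{\neg x})$, each with its own two new variables, and
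3. the clauses $\neg u_x\vee\neg u'_{\neg x}$ and $\neg u_{\neg x}\vee\neg u'_x$.

Let $\bar\ell$ denote the complement of a literal $\ell$. We say that a forest *selects* $\ell$ if
$$p(u_\ell)=p(u'_\ell)=\bot,\qquad p(u_{\bar\ell})=u_\ell,\qquad p(u'_{\bar\ell})=u'_\ell .$$

**Lemma 5.** *If a renaming of $F_x$ is weakly extended Horn for $T$, then none of $u_x,u_{\neg x},u'_x,u'_{\neg x}$ is renamed, and $T$ selects exactly one of $x$ and $\neg x$. Conversely, $F_x$ is extended Horn for every forest that selects $x$ or $\neg x$ and has the new variables of item 2 as roots.*

*Proof.* By Lemma 4, the renamed versions of $\neg u_x\vee\neg u_{\neg x}$ and $\neg u'_x\vee\neg u'_{\neg x}$ are grounded. In particular, none of the four variables is renamed. By item 1, the variables $u_x$ and $u_{\neg x}$ are adjacent. The upper one, say $u_\ell$, is a root, since otherwise it would be loose in $\neg u_x\vee\neg u_{\neg x}$. Likewise, one of $u'_x,u'_{\neg x}$ is a root and the other is its child. If this root were $u'_{\bar\ell}$, then both variables of the clause $\neg u_{\bar\ell}\vee\neg u'_\ell$ from item 3 would be loose. Hence $T$ selects $\ell$, and clearly it does not select $\bar\ell$.

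For the converse, the clauses of items 1 and 2 involve only rooted paths, at most one of them positive. Each clause of item 3 consists of one root and one other variable. ∎

We can now make groundedness depend on a literal $\ell$ of $\varphi$. For a clause $S$ that shares no variable with any $F_x$, let
$$L(S,\ell):=\{S\vee\neg u_\ell,\ \ S\vee\neg u'_\ell\}.$$

**Lemma 6.** *Let $T$ be a forest.*

*(a) If $T$ selects $\bar\ell$ and both clauses of $L(S,\ell)$ are weakly extended Horn for $T$, then $S$ is grounded.*

*(b) Both clauses of $L(S,\ell)$ are extended Horn for $T$ if $S$ is a rooted negative path, or if $T$ selects $\ell$ and $S$ is extended Horn for $T$.*

*Proof.* In (a), the variable $u_\ell$ is loose in the first clause and $u'_\ell$ is loose in the second. If $S^+$ were non-empty, its start would equal both $u_{\bar\ell}$ and $u'_{\bar\ell}$. So $S^+=\emptyset$. A variable $v$ that is loose in $S$ must not be loose in $S\vee\neg u_\ell$, which requires $p(v)=u_\ell$. The second clause requires $p(v)=u'_\ell$. Hence there is no such $v$.

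In the first case of (b) there is no positive literal, and the added variable forms the only path that may be non-rooted. In the second case we add a rooted path to the negative part of an extended Horn clause. ∎

### 3.2 Encoding clauses

The next definition states what we need from the gadget for a clause of $\varphi$.

**Definition 7.** A *switch* consists of a formula $G$ and three clauses $S_1,S_2,S_3$ on the variables of $G$ with the following properties.

- **(S1)** There is no renaming and no forest, possibly with additional variables, for which $G$ is weakly extended Horn and $S_1,S_2,S_3$ are all grounded.
- **(S2)** For every $i\in\{1,2,3\}$ there are a renaming and a forest on the variables of $G$ for which $G$ and $S_i$ are extended Horn and both $S_j$ with $j\ne i$ are rooted negative paths.

The switch is *plain* if (S2) holds without renaming any variable.

Given a switch, we define a formula $F_\varphi$. It contains $F_x$ for every variable $x$ of $\varphi$. For every clause $\ell_1\vee\ell_2\vee\ell_3$ of $\varphi$ we take a copy of the switch on new variables and add
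$$G\ \cup\ L(S_1,\ell_1)\ \cup\ L(S_2,\ell_2)\ \cup\ L(S_3,\ell_3).$$

**Proposition 8.** *If $\varphi$ is satisfiable, then $F_\varphi$ is hidden extended Horn, and it is extended Horn if the switch is plain. If $\varphi$ is unsatisfiable, then $F_\varphi$ is not hidden weakly extended Horn.*

*Proof.* Fix a satisfying assignment of $\varphi$. On the variables of each $F_x$ we take the forest from Lemma 5 that selects the true literal. For each clause of $\varphi$ we choose an index $i$ such that $\ell_i$ is true. On the corresponding copy of the switch we take the renaming and the forest that (S2) provides for $i$. Let $T$ be the disjoint union of all these forests.

The formulas $F_x$ and the renamed copies of $G$ are extended Horn for $T$. The second case of Lemma 6(b) applies to the renamed clauses of $L(S_i,\ell_i)$, and the first case applies to those of $L(S_j,\ell_j)$ for $j\neq i$. So $F_\varphi$ is hidden extended Horn. If the switch is plain, no variable has been renamed.

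Conversely, assume that a renaming of $F_\varphi$ is weakly extended Horn for a forest $T$. By Lemma 5, no variable $u_\ell$ or $u'_\ell$ is renamed, and the literals selected by $T$ form a truth assignment. Suppose that this assignment falsifies a clause of $\varphi$. By Lemma 6(a), the renamed clauses $S_1,S_2,S_3$ in the corresponding copy of the switch are all grounded. This contradicts (S1), so $\varphi$ is satisfiable. ∎

It remains to construct switches. The first one has four variables that have to be arranged in a single path.

**Lemma 9.** *The following is a plain switch:*
$$G=\{a\vee b\vee c\vee d,\ \ \neg b\vee\neg d\},\qquad S_1=\neg a,\quad S_2=\neg a\vee\neg b,\quad S_3=\neg a\vee\neg b\vee\neg c .$$

*Proof.* For (S1), suppose that after a renaming $G$ is weakly extended Horn and all $S_i$ are grounded. Then $a,b,c$ are not renamed, and
$$p(a)=\bot,\qquad p(b)\in\{\bot,a\},\qquad p(c)\in\{\bot,a,b\}.$$
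By the first clause of $G$, these three variables lie on a common path and thus have different parents. Hence $p(b)=a$ and $p(c)=b$. In particular, $b$ is loose in the second clause of $G$.

If $d$ is not renamed, then $\{a,b,c,d\}$ is a path, so $p(d)=c$. Then both $b$ and $d$ are loose in $\neg b\vee\neg d$, which is impossible.

If $d$ is renamed, the second clause is $\neg b\vee d$, and so $p(d)=p(b)=a$. Then $d$ is loose in $a\vee b\vee c\vee\neg d$, but its parent is not the start $\bot$ of $\{a,b,c\}$. This is impossible as well.

For (S2) we use the forests below. The table shows how the variables of each negative clause are partitioned into paths. A star marks a path that is not rooted.

| $i$ | forest | $S_1$ | $S_2$ | $S_3$ | $\neg b\vee\neg d$ |
|---|---|---|---|---|---|
| 1 | $[b\,a\,c\,d]$ | $a^*$ | $ba$ | $bac$ | $b,\ d^*$ |
| 2 | $[a\,c\,b\,d]$ | $a$ | $a,\ b^*$ | $acb$ | $(bd)^*$ |
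| 3 | $[a\,b\,d\,c]$ | $a$ | $ab$ | $ab,\ c^*$ | $(bd)^*$ |

No entry has two stars, and in row $i$ each $S_j$ with $j\ne i$ is a single rooted path. The variables of $a\vee b\vee c\vee d$ form a path in all three forests. ∎

When renamings may be used, three variables suffice.

**Lemma 10.** *The following is a switch:*
$$G=\{a\vee b\vee c,\ \ \neg b\vee\neg c\},\qquad S_1=\neg a,\quad S_2=\neg a\vee\neg b,\quad S_3=c .$$

*Proof.* Suppose that after a renaming $G$ is weakly extended Horn and all $S_i$ are grounded. Then $c$ is renamed while $a$ and $b$ are not. Moreover, $p(a)=p(c)=\bot$. The first clause of $G$ becomes $a\vee b\vee\neg c$, which gives $p(b)=a$. The second becomes $\neg b\vee c$. Here $b$ is loose and $p(b)\neq p(c)$, a contradiction. This proves (S1).

For (S2) we use the following choices, with all clauses shown after renaming.

| $i$ | renamed | forest | $G$ | $S_1$ | $S_2$ | $S_3$ |
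|---|---|---|---|---|---|---|
| 1 | $c$ | $[b\,a],\ [c]$ | $a\vee b\vee\neg c,\ \ \neg b\vee c$ | $\neg a$ | $\neg a\vee\neg b$ | $\neg c$ |
| 2 | $b,c$ | $[a],\ [c\,b]$ | $a\vee\neg b\vee\neg c,\ \ b\vee c$ | $\neg a$ | $\neg a\vee b$ | $\neg c$ |
| 3 | none | $[a\,b\,c]$ | $a\vee b\vee c,\ \ \neg b\vee\neg c$ | $\neg a$ | $\neg a\vee\neg b$ | $c$ |

Every non-empty positive part in the table is a path. Every non-empty negative part is a rooted path, except for $S_1$ in row 1 and $\neg b\vee\neg c$ in row 3. These two clauses consist of a single path and have no positive literal. So all clauses are extended Horn, and in row $i$ both $S_j$ with $j\ne i$ are rooted negative paths. ∎

We are now ready to prove our main result.

**Theorem 11.** *It is NP-complete to decide whether a 4-CNF-formula is extended Horn, and it is NP-complete to decide whether a 3-CNF-formula is hidden extended Horn. Both statements hold even if every variable occurs in at most ten clauses.*

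*Proof.* Both problems are in NP, since we can guess the renaming, the forest and the partitions of Definition 1.

By a result of Tovey [Tov84], satisfiability is NP-complete for formulas $\varphi$ with three literals per clause in which every variable occurs at most four times. For such a formula we construct $F_\varphi$ in polynomial time. With the switch of Lemma 9 it is a 4-CNF-formula, and by Proposition 8 it is extended Horn if and only if $\varphi$ is satisfiable. With the switch of Lemma 10 it is a 3-CNF-formula, and it is hidden extended Horn if and only if $\varphi$ is satisfiable.

A variable $u_\ell$ or $u'_\ell$ occurs in six clauses of its formula $F_x$ and in at most four other clauses. Every remaining variable occurs in at most seven clauses. ∎

## 4 Computing forests for 2-CNF-formulas

In this section $F$ is a 2-CNF-formula. Clauses with fewer than two literals are extended Horn for every forest, so we assume that $F$ has none. For the remaining clauses Definition 1 reads as follows:

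- $a\vee b$ requires that $a$ and $b$ are adjacent;
- $a\vee\neg b$ requires that $b$ is a root or $p(a)=p(b)$;
- $\neg a\vee\neg b$ requires that $a$ or $b$ is a root or that they are adjacent.

We call a forest a *solution* if it meets all these requirements. With renamings the problem is just 2-SAT. This is implicit in [CH91], and we include the short proof.

**Observation 12.** *$F$ is hidden extended Horn if and only if it is satisfiable.*

*Proof.* If $F$ is satisfiable, rename it so that the all-zero assignment is a model. Every clause then has a negative literal, and the forest in which all variables are roots is a solution. Conversely, given a solution for a renaming of $F$, assign $0$ to the roots and alternate the values along each tree. This satisfies all three types of clauses. ∎

Without renamings more work is needed. We will see that a root determines its whole tree. For a variable $r$, we grow a tree $T_r$ on a set $X_r$, beginning with the single root $r$. We apply the following rules in any order as long as possible.

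- **(R1)** If $a\vee b$ is a clause with $b\in X_r$ and $a\notin X_r$, add $a$ as a child of $b$.
- **(R2)** If $a\vee\neg b$ is a clause with $b\in X_r\setminus\{r\}$ and $a\notin X_r$, add $a$ with the same parent as $b$.

A clause *leaves* $X_r$ if exactly one of its variables lies in $X_r$. Let $D_r$ be the set of variables outside $X_r$ that occur in a clause which leaves $X_r$ and does not contain $\neg r$. Since no rule applies any more, they occur negatively in these clauses.

**Definition 13.** A non-empty set $R$ of variables is *stable* if the sets $X_r$ for $r\in R$ are pairwise disjoint and, for every $r\in R$, we have $D_r\subseteq R$ and $T_r$ is a solution for the clauses whose variables both lie in $X_r$.

The first lemma guarantees that stable sets exist.

**Lemma 14.** *Let $F\neq\emptyset$ be extended Horn and let $T$ be a solution with as many roots as possible. Then the roots of $T$ form a stable set.*

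*Proof.* Let $r$ be a root of $T$. We show by induction on the construction of $T_r$ that every variable of $X_r$ has the same parent in $T$ as in $T_r$. When (R1) is applied, $a$ and $b$ are adjacent in $T$. The parent of $b$ is $\bot$ or has already been added, so it is not $a$, and hence $p(a)=b$. When (R2) is applied, $b$ is not a root, and hence $p(a)=p(b)$. It follows that $T_r$ is a solution for the clauses inside $X_r$.

Next we show that $T_r$ is the entire tree of $r$. Otherwise, turn every variable outside $X_r$ whose parent lies in $X_r$ into a root. We check that the result is a solution.

- By (R1), the variables of a clause $a\vee b$ lie both inside or both outside $X_r$. So they stay adjacent.
- Consider a clause $a\vee\neg b$ in which $b$ is not a root after the change. Then $p(a)=p(b)$ held in $T$. If $b\in X_r$, then $a\in X_r$ by (R2). If $b\notin X_r$, then the common parent lies outside $X_r$. In both cases neither parent has changed.
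- For a clause $\neg a\vee\neg b$, roots remain roots. If $a$ and $b$ cease to be adjacent, one of them has become a root.

The new solution has more roots than $T$, a contradiction.

So the sets $X_r$ for the roots $r$ are the vertex sets of the trees of $T$, and thus they are disjoint. The variables of a clause leaving $X_r$ lie in different trees. By the three requirements, such a clause contains a literal $\neg v$ where $v$ is a root. If the clause does not contain $\neg r$, then $v$ is its variable outside $X_r$. Hence $D_r$ consists of roots. ∎

The second lemma shows that we may commit to any stable set, much as one commits to a conflict-free partial assignment in the 2-SAT algorithm of Even, Itai and Shamir [EIS76].

**Lemma 15.** *Let $R$ be stable and let $F'$ consist of the clauses of $F$ with no variable in $X:=\bigcup_{r\in R}X_r$. Then $F$ is extended Horn if and only if $F'$ is.*

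*Proof.* One direction follows from Observation 2. For the other, take a solution of $F'$, add the trees $T_r$ for $r\in R$, and make all remaining variables roots. The clauses of $F'$ and the clauses inside some $X_r$ meet their requirements. Every other clause leaves some $X_r$, so it contains $\neg r$ or a literal $\neg b$ with $b\in D_r\subseteq R$. In both cases it contains a negated root and meets its requirement. ∎

**Theorem 16.** *There is a polynomial time algorithm that decides whether a 2-CNF-formula is extended Horn and, if so, computes a suitable forest.*

*Proof.* If $F$ is empty, we accept. Otherwise we compute $T_r$, $X_r$ and $D_r$ for all variables $r$. For each $r$ we compute the least set $R_r$ that contains $r$ and satisfies $D_s\subseteq R_r$ for all $s\in R_r$, and we test whether it is stable.

Every stable set containing $r$ contains $R_r$, and $R_r$ is then stable itself. So if no $R_r$ is stable, we may reject by Lemma 14. If some $R_r$ is stable, we continue with the formula $F'$ of Lemma 15, whose proof also assembles the forest. Each round takes polynomial time and removes at least one variable. ∎

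## 5 Some consequences for related notions

### 5.1 Variants of the definition

One might hope to make recognition tractable by a small change of Definition 1. The gap in Proposition 8, used with the switch of Lemma 9, rules out a range of such changes.

**Corollary 17.** *Let $\mathcal C$ be a class that contains all extended Horn formulas and only hidden weakly extended Horn formulas. Then membership in $\mathcal C$ is NP-hard, even for 4-CNF-formulas.*

This covers the relaxation in which the rooted paths of $C^-$ may overlap, with or without renamings.

One can also restrict Definition 1 by allowing a non-rooted path in $C^-$ only when $C^+\ne\emptyset$. Both recognition problems remain NP-complete. To see this, build $F_\varphi$ from Lemma 9 and add a new positive variable to each clause without positive literals. If $\varphi$ is satisfiable, we attach each new variable at the start of the non-rooted path of its clause, or make it a root if there is none. This meets the restricted definition. If $\varphi$ is unsatisfiable, the new formula is not hidden extended Horn by Observation 2 and Proposition 8.

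### 5.2 Chandrasekaran's rounding theorem

Call an integer vector *admissible* if it has at most one negative entry and any such entry equals $-1$. Let $A$ and $b$ be integral, and let $U$ be a unimodular matrix such that all rows of $U$ and $AU$ are admissible. Chandrasekaran's theorem [Cha84], in the form used in [CH91], says that if $x$ is a real solution of $Ax\ge b$, $x\ge 0$, then $U\lceil U^{-1}x\rceil$ is an integral solution.

**Corollary 18.** *It is NP-hard to decide whether such a matrix $U$ exists for a given $A$, even if $A$ has entries in $\{0,1,-1\}$ and at most three non-zero entries per row.*

*Proof.* We use the correspondence of Chandru and Hooker [CH91], which we recall for completeness. Let $F$ be a 3-CNF-formula with $n$ variables. Let $A$ consist of the signed incidence vectors of its clauses and the rows of $-I$. By Theorem 11 it suffices to show that $U$ exists if and only if $F$ is hidden extended Horn.

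The rows of $U$ and $-U$ are all admissible exactly when every row of $U$ has the form $e_i-e_j$ with $i,j\in\{1,\dots,n,\bot\}$, where $e_\bot:=0$. Such a matrix is unimodular exactly when the $n$ pairs $\{i,j\}$ form a spanning tree on these $n+1$ nodes. Root this tree in $\bot$ and name every other node after the variable of the edge to its parent. The row of $v$ is then $\pm(e_{p(v)}-e_v)$. So, up to the order of its columns, $U$ amounts to a forest together with a renaming, namely of the variables with a minus sign.

For a renamed clause $C$, direct the edges of $C^+$ away from $\bot$ and those of $C^-$ towards $\bot$. The row of $AU$ for $C$ lists outdegree minus indegree for every node other than $\bot$. By flow decomposition, it is admissible if and only if these arcs can be partitioned into directed paths of which at most one ends outside $\bot$. Every directed path first climbs along negative variables and then descends along positive ones, where either part may be empty. Hence this condition is exactly Definition 1. ∎

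## 6 Conclusion

We have shown that, unless P = NP, neither extended Horn formulas nor hidden extended Horn formulas can be recognized in polynomial time. In particular, the algorithms of [SW95, BH03] for simple extended Horn formulas cannot be extended to the full class. Satisfiability algorithms that work without the forest, such as SLUR, thus avoid a problem that is itself intractable.

Two special cases remain open. Can extended Horn 3-CNF-formulas be recognized in polynomial time? By Proposition 8, hardness would follow from a plain switch in which $G$ is a 3-CNF-formula and each $S_i$ has at most two literals, but we do not know of one. Can one efficiently recognize the renamings of simple extended Horn formulas? Both of our switches use a non-rooted negative path, so our reductions do not apply to this class.
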